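# Dynamical Analysis of Closed Scalar Field Cosmologies without Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Einstein equations on the three-sphere, coupled to a scalar field with potential $V_0e^{-\lambda\phi}$, $0<\lambda<\sqrt2$, and to a perfect fluid with equation-of-state parameter $0<w<1/3$. No symmetry is assumed. We prove that the curvature scaling solution, a saddle of the homogeneous equations, is nonlinearly stable in codimension one in the full theory. Its stable set is a hypersurface of initial data. Nearby universes on one side approach power-law inflation, and those on the other side recollapse. Near the hypersurface the rescaled solutions converge to one of two universal spacetimes, and the lifetime of the recollapsing ones diverges with the critical exponent $1/\nu$, where $\nu=\sqrt{8/\lambda^2-3}-1$.

## 1. Introduction

A scalar field with an exponential potential is one of the simplest models of accelerated expansion. The model has a scaling symmetry, so its Friedmann–Lemaître–Robertson–Walker (FLRW) solutions form a low-dimensional dynamical system whose fixed points are self-similar universes.

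Spatial curvature was included in this system by Halliwell [1] and by Burd and Barrow [2], and together with a fluid by van den Hoogen, Coley and Wands [3]. Gosenca and Coles [4] described the resulting three-dimensional phase space, and we use their names for its fixed points. For $\lambda<\sqrt2$, the point **D** is flat power-law inflation and is an attractor. The point **F** is a closed universe with scale factor proportional to time and is a saddle. Some closed orbits reach **D**, while others recollapse. Coley and Goliath [5] gave the global closed FLRW phase portrait, including the separatrix surface of orbits that end at **F**.

Less is known without symmetry. Ringström [6] proved that **D** is nonlinearly stable when there is no fluid, and Luo and Isenberg [7] added a Maxwell field. Bernhardt [8] treated decelerating solutions. The linearised density perturbations of **F** are given in [9, §3.5.4]. The closest work on a threshold concerns the Nariai solution of the vacuum equations with a cosmological constant. It separates collapse from expansion among product metrics [10], and there is numerical evidence for a threshold among Gowdy-symmetric metrics [11]. We know of no nonlinear result for **F** in the closed case without symmetry.

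We ask whether the saddle **F** still decides the fate of nearby universes once gravitational waves, sound waves and vorticity are allowed. Theorem 1 shows that it does. It also establishes, for this system, the pattern of universality and power-law scaling that Choptuik found numerically in gravitational collapse [12]. Koike, Hara and Adachi [13] explained that pattern by a self-similar solution with a single unstable mode.

Several ideas in the proof come from elsewhere:

- The scalar field is used as time in a conformal frame, as by Beyer and Oliynyk [14].
- Growing gauge modes are removed by a finite-dimensional change of gauge, in the spirit of Hintz and Vasy [15].
- The corrected energies follow Andersson and Moncrief [16] for the metric, and Fajman, Ofner, Oliynyk and Wyatt [17] for the fluid.
- The Appendix interpolates against a crude bound on high derivatives, as Fournodavlos, Rodnianski and Speck [18] do near a big bang.

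Sec. 2 sets up the equations and follows the two homogeneous orbits that leave **F**. Sec. 3 states and proves the theorem. The Appendix proves the stability of **D** in the presence of the fluid.

## 2. Dynamical analysis

### 2.1 Background

We set $M_{\rm Pl}=1$ and mark physical quantities with a bar where necessary. The equations are

$$
\overline{\rm Ric}=d\phi\otimes d\phi+V\bar g+\rho\left[(1+w)\bar u\otimes\bar u+\tfrac{1-w}2\bar g\right],\qquad \bar\Box\phi=V'(\phi),
$$

with $V=V_0e^{-\lambda\phi}$, $V_0>0$, together with the Euler equations for pressure $w\rho$. Define

$$
f=\lambda\phi,\quad \ell^{-2}=\lambda^2V_0,\quad \bar g=\ell^2e^fg,\quad \mu=\ell^2e^f\rho,\quad \varepsilon=\lambda^{-2}-\tfrac12>0,\quad \kappa=\tfrac{1-3w}2>0 .
$$

Let $u$ be the $g$-unit fluid velocity and $\Pi=g+u\otimes u$. Write $\mu={\rm const}\cdot e^{-(1+3w)f/2+(1+w)\hat\zeta}$. The conformal transformation formulas give

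$$
{\rm Ric}-\nabla^2f=\varepsilon(df\otimes df+g)+\mu S,\qquad \Box f+|\nabla f|^2=-1, \tag{1}
$$

$$
\nabla_u\hat\zeta+{\rm div}\,u=0,\qquad \nabla_uu+\Pi(w\,d\hat\zeta+\kappa\,df)=0, \tag{2}
$$

where $S=(1+w)u\otimes u+\frac{1-w}2g$. The scaling symmetry is now $f\mapsto f+{\rm const}$. We allow $\mu\equiv0$, in which case (2) describes an auxiliary test fluid.

We use $t=f$ as time. Let $G$, $K$, $n$, $N$ be the $g$-induced metric, second fundamental form, future unit normal and lapse of the slices, and let $D$ and $R_{ij}$ be the connection and Ricci tensor of $G$. Put

$$
P=1/N,\qquad \Theta={\rm tr}K+P,\qquad \Gamma=-g(u,n).
$$

Since $\nabla f=-Pn$, equations (1) split into the evolution equations

$$
\mathcal L_nK^i{}_j+\Theta K^i{}_j+R^i{}_j-N^{-1}D^iD_jN=\varepsilon\delta^i_j+\mu S^i{}_j,\qquad n(P)+\Theta P=1, \tag{3}
$$

and the constraints

$$
R+\Theta^2-|K|^2-\varepsilon P^2=1+2\varepsilon+2\mu\big((1+w)\Gamma^2-w\big),\qquad D^jK_{ij}-D_i\Theta=-(1+w)\mu\Gamma u_i. \tag{4}
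$$

The physical second fundamental form is a positive multiple of $K+\frac P2G$. The physical Hubble rate is $\ell^{-1}e^{-t/2}J$, where $J=\frac13{\rm tr}K+\frac12P$. The variables of [4] therefore have the pointwise versions

$$
x=\frac{P}{\sqrt6\lambda J},\qquad y=\frac1{\sqrt3\lambda J},\qquad z=\frac{R}{6J^2},\qquad \Omega_M=\frac{\mu}{3J^2}.
$$

### 2.2 Homogeneous variables and fixed points

Let $\gamma$ be the round metric on $S^3$ with ${\rm Ric}_\gamma=\varepsilon\gamma$, and put $P_\infty=(1+3\varepsilon)^{-1/2}$. The two relevant fixed points have $\Omega_M=0$ and the following values.

| | $P$ | $K$ | $x$ | $y$ | $z$ | $w_{\rm eff}$ |
|---|---|---|---|---|---|---|
| **F** | $1$ | $0$ | $\sqrt{2/3}/\lambda$ | $2/(\sqrt3\lambda)$ | $2/\lambda^2-1$ | $-1/3$ |
| **D** | $P_\infty$ | $\varepsilon P_\infty G$ | $\lambda/\sqrt6$ | $\sqrt{1-\lambda^2/6}$ | $0$ | $\lambda^2/3-1$ |

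In the conformal frame, **F** is the static cylinder $\hat g=-dt^2+\gamma$.

For $G=e^{2b}\gamma$ and $\mu=0$, with a dot denoting the derivative in $g$-proper time, we have $\Theta=3\dot b+P$ and

$$
\ddot b+\Theta\dot b=\varepsilon(1-e^{-2b}),\qquad \dot P+\Theta P=1,\qquad 6J^2=\lambda^{-2}(P^2+2)-3\varepsilon e^{-2b}. \tag{5}
$$

The point **F** is a saddle with exponents $s$ and $-1-s$, where

$$
s(s+1)=2\varepsilon,\qquad s=\nu/2,\qquad \nu=\sqrt{8/\lambda^2-3}-1>0
$$

(see (10) below). In the unstable direction $\dot b=sb\ne0$. We call the two orbits that leave **F** the $+$ and $-$ branches, according to the sign of $b$. Their behaviour is part of the portrait in [5], and we prove what we need.

**Lemma 1.** *On both branches $P>0$. On the $+$ branch, $t\to\infty$, $b\to\infty$, $P\to P_\infty$ and $\dot b\to\varepsilon P_\infty$. On the $-$ branch, $\inf J=-\infty$.*

*Proof.* By (5),

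$$
(e^{3b+f}\dot b)^{\boldsymbol\cdot}=\varepsilon e^{3b+f}(1-e^{-2b}),\qquad (e^{3b+f}P)^{\boldsymbol\cdot}=e^{3b+f}.
$$

Hence $b$ and $\dot b$ keep their common sign, and $P>0$.

On the $+$ branch, $\Theta>0$ and $\dot\Theta=1+3\varepsilon-3\varepsilon e^{-2b}-\Theta^2$. So $\Theta$, $\dot b$ and $P$ are bounded, and the solution is global. The first equation of (5) gives $\liminf\dot b>0$, so $b\to\infty$ and $\Theta\to1/P_\infty$. The limits of $\dot b$ and $P$ then follow from (5).

On the $-$ branch, we use

$$
\dot J=-J^2+\tfrac12JP-\tfrac1{3\lambda^2}(P^2-1)\le C-c(J^2+P^2),
$$

which holds with $c>0$ because $\lambda^2<16/3$. Suppose $J$ is bounded below. Then $J$ is bounded, and the integral of $P^2$ grows at most linearly in proper time. Since $\dot P=1-3JP+P^2/2$, the solution is global.

By the constraint, the integral of $e^{-2b}$ also grows at most linearly. As $b$ is decreasing, it must be bounded, and the constraint then bounds $P$ and $\Theta$. Thus $\ddot b\le-c+C|\dot b|$ with $\dot b<0$, which forces $\limsup\dot b<0$. This contradicts the boundedness of $b$. ∎

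## 3. The Role of Inhomogeneity

### 3.1 Initial data and the main result

We consider smooth solutions of the constraints (4) on $S^3$, posed on the slice $\phi=0$. Let $\langle\cdot\rangle$ denote the $\gamma$-average, and write

$$
\mu=m\,e^{(1+w)\zeta},\qquad \langle\zeta\rangle=0,\qquad m\ge0,\qquad v_i=u_i .
$$

The distance from **F** is

$$
d_k=\|G-\gamma\|_{H^{k+1}}+\|P-1\|_{H^{k+1}}+\|K\|_{H^k}+\|\zeta\|_{H^k}+\|v\|_{H^k}+m .
$$

Taking $\phi=0$ initially loses no generality. Any sufficiently small perturbation of **F** contains a nearby spacelike level set of $\phi$, and the scaling symmetry moves the level to zero.

Every such data set belongs to a one-parameter family in which the size of the sphere is changed while the expansion rates are kept fixed:

$$
\bar G_p=e^{2p}\bar G,\qquad \bar K_p=e^{2p}\bar K,\qquad \rho_p=e^{-p}\rho,\qquad (\bar u_p)_i=e^p\bar u_i. \tag{6}
$$

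Both sides of the physical momentum constraint are unchanged by (6). We take the normal derivative of $\phi$ to be the positive solution of the Hamiltonian constraint.

We say that a solution *converges to* **F** or **D** if its future is foliated by level sets of $\phi$ on which $x,y,z,\Omega_M$ tend uniformly to the values at that point, while the Hubble-normalised shear and the fluid velocity tend uniformly to zero. The *lifetime* $\mathcal T$ is the supremum of the $\bar g$-lengths of future-directed causal curves that start on the initial slice, in the maximal globally hyperbolic development.

**Theorem 1.** *Let $0<\lambda<\sqrt2$ and $0<w<1/3$. There are an integer $k$, a number $\delta>0$, and a continuous real function $\Delta$ on the set $\mathcal U$ of data with $d_k<\delta$, which is $C^1$ along smooth families of data and has the following properties.*

**(a)** *If $\Delta=0$, the development is future causally geodesically complete and converges to* **F**, *exponentially in $\phi$.*

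**(b)** *If $\Delta>0$, the development is future causally geodesically complete and converges to* **D**.

**(c)** *If $\Delta<0$, the development contains a Cauchy surface with everywhere negative mean curvature, and $\mathcal T<\infty$.*

**(d)** *There are $p_0,\delta'>0$ such that, for all data with $d_{k+2}<\delta'$, the family (6) with $|p|\le p_0$ lies in $\mathcal U$, satisfies $\partial_p\Delta>0$, and has $\Delta=0$ at exactly one value $p_*$.*

**(e)** *Let $\bar g_\pm$ be the fluid-free FLRW metrics on the two branches, with the scale fixed in Sec. 3.5. Along any sequence of data in $\mathcal U$ with $\Delta\to0^\pm$, the metrics $|\Delta|^{2/\nu}\bar g$ converge to $\bar g_\pm$. The convergence is in $H^{k+1}$ on each slice, locally uniformly in the time $\tau=\lambda\phi+\frac2\nu\ln|\Delta|$. Moreover,*

$$
|\Delta|^{1/\nu}\,\mathcal T\to\mathcal T_*\qquad\text{as }\Delta\to0^-,
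$$

*where $0<\mathcal T_*<\infty$ is the total proper duration of $\bar g_-$.*

By (d) and (e), along each family (6),

$$
\mathcal T\sim C\,(p_*-p)^{-1/\nu}\qquad\text{as }p\uparrow p_* .
$$

The critical data can be fully inhomogeneous. For example, take any $G$ near $\gamma$, a small and nearly uniform $\rho$, $v=0$, and $\bar K$ a constant multiple of $\bar G$ close to its value at **F**. The momentum constraint holds, so one rescaling (6) of these data is critical.

We use the standard local theory of quasilinear symmetric hyperbolic systems [19, 20]. Smooth solutions exist locally, depend smoothly on parameters, and continue while their Sobolev norms stay bounded and the system stays uniformly hyperbolic. They are also *Cauchy stable*: over a compact time interval, data close to those of a smooth solution give solutions close to it in the same Sobolev norm.

### 3.2 Dynamical variables

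Write $g=\hat g+h$ and $\beta_i=h_{0i}$. Let $E_j$ be the space of spherical harmonics of degree $j$, on which the Laplacian $-\nabla^i\nabla_i$ of $\gamma$ equals $\frac\varepsilon2j(j+2)$. From now on, spatial derivatives $\nabla_i$ refer to $\gamma$, and a prime denotes $\partial_t$. Let $\Psi(t)$ be the $E_1$-component of $\frac13{\rm tr}_\gamma h$, and let $Z={\rm grad}_\gamma\Psi$.

We impose the gauge condition

$$
\mathcal G^\mu:=W^\mu-g^{\mu0}-(\partial_t)^\mu+Z^\mu=0,\qquad W^\mu=g^{\alpha\beta}(\Gamma^\mu_{\alpha\beta}-\hat\Gamma^\mu_{\alpha\beta}),
$$

where $\Gamma^\mu_{\alpha\beta}$ and $\hat\Gamma^\mu_{\alpha\beta}$ are the connections of $g$ and $\hat g$. Since $\Box t=-W^0$, the component $\mathcal G^0=0$ is exactly the scalar field equation for $f=t$. We solve (2) together with

$$
{\rm Ric}_{\mu\nu}-\nabla^{g}_{(\mu}W_{\nu)}+\tfrac12(\mathcal L_{\partial_t-Z}\,g)_{\mu\nu}=\varepsilon(dt^2+g)_{\mu\nu}+\mu S_{\mu\nu}. \tag{7}
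$$

This is a quasilinear wave system for $g$. The nonlocal terms containing $Z$ are of lower order and are smooth on Sobolev spaces, so the local theory is unaffected.

Equations (2) become symmetric hyperbolic for $(\hat\zeta,v)$ when the first is multiplied by $w$ and the second is contracted with $\partial u/\partial v_i$. The coefficients do not depend on $\hat\zeta$. The matrix $\mathsf A^0$ multiplying $\partial_t$ equals ${\rm diag}(w,\gamma^{-1})$ at **F**.

Initially we take lapse $1/P$ and zero shift, and choose $\partial_tg_{0\mu}$ so that $\mathcal G=0$. By (7), the defect in the first equation of (1) is $\nabla^g_{(\mu}\mathcal G_{\nu)}$. The defect in the second is $-\mathcal G^0$. The Bianchi identity for $\bar g$, together with (2), therefore gives a linear homogeneous wave system for $\mathcal G$. The constraints (4) make its normal derivative vanish initially. So $\mathcal G\equiv0$, and we obtain a solution of (1)–(2).

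The state of the system is

$$
X=(h,\partial_th,\zeta,v,m)\in H^{k+1}\times H^k\times H^k\times H^k\times\mathbb R,\qquad k\ge4,
$$

with norm $\|X\|=\|X\|_k$. Here $\zeta=\hat\zeta-\langle\hat\zeta\rangle$, and

$$
m'=m\left[-\tfrac{1+3w}2+(1+w)\langle\partial_t\hat\zeta\rangle\right].
$$

Initially $\|X\|\le Cd_k$. The equations are autonomous and $SO(4)$-equivariant.

Split $X=X_0+Y$, where $X_0$ is the average of $X$ over $SO(4)$. It consists of $\alpha=\langle h_{00}\rangle$, $\psi=\frac13\langle{\rm tr}_\gamma h\rangle$, their time derivatives, and $m$. We use two consequences of symmetry.

- If $\mathcal N$ is a smooth equivariant map, then $\mathcal N(X_0)$ is invariant. So the non-invariant part of $\mathcal N(X)$ is $D\mathcal N(0)Y+\mathcal R$. Here and below, $\mathcal R$ denotes a term bounded by $C\|X\|\|Y\|$.
- If $\mathcal N$ is a smooth invariant real function, then $D\mathcal N(X_0)Y=0$. So $\mathcal N(X)=\mathcal N(X_0)+O(\|Y\|^2)$.

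### 3.3 Phase space analysis and the stability of F

**Lemma 2.** *There are $r_0,\sigma,C>0$ such that $\|Y(t)\|\le Ce^{-\sigma t}\|Y(0)\|$ for as long as $\|X\|\le r_0$.*

*Proof.* The linearisation of ${\rm Ric}-\nabla^g_{(\mu}W_{\nu)}$ is half the Lichnerowicz operator of $\hat g$. Solving (7) for $\partial_t^2h$ therefore gives

$$
\partial_t^2h+\partial_th+Lh=\mathcal L_Z\hat g+2mS_0+\mathsf a^{ij}\nabla_i\nabla_jh+\mathsf b^i\nabla_i\partial_th+Q(X). \tag{8}
$$

Here $S_0$ is the value of $S$ at **F**, the coefficients $\mathsf a,\mathsf b$ are $O(h)$, and $Q$ is a smooth map into $H^k$ that vanishes to second order.

The operator $L+2\varepsilon$ is the scalar Laplacian on $h_{00}$ and on ${\rm tr}_\gamma h$, and the Hodge Laplacian on $\beta$. On the trace-free part of $h_{ij}$ it is $\nabla^*\nabla+3\varepsilon$. The Hodge eigenvalues are $\frac\varepsilon2j(j+2)$ on exact forms and $\frac\varepsilon2(j+1)^2$ on coexact forms, with $j\ge1$. The lowest coexact forms are the Killing forms.

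Hence $L\ge\varepsilon$ on the orthogonal complement of the finite-dimensional space

$$
h_{00}=\alpha+A,\qquad \beta=dB+\beta_K,\qquad h_{ij}=(\psi+\Psi)\gamma_{ij},
$$

where $A,B,\Psi\in E_1$ and $\beta_K$ is Killing. We call these the low modes, and write $h_+$ for the rest of $h$. Since $\nabla^2\Psi=-\frac\varepsilon2\Psi\gamma$, both $\mathcal L_Z\hat g$ and $mS_0$ consist of low modes.

*High modes.* Let $\mathcal L^I$ be a product of $|I|$ Lie derivatives along a basis of Killing fields, with $1\le|I|\le k$. These operators commute with $L$ and annihilate $X_0$. On fields with zero $SO(4)$-average they control the full $H^k$ norm.

The projection onto the low modes has finite rank and is smoothing. So (8) and the Sobolev product estimates show that $h_I=\mathcal L^Ih_+$ satisfies

$$
h_I''+h_I'+Lh_I=\mathsf a^{ij}\nabla_i\nabla_jh_I+\mathsf b^i\nabla_ih_I'+\mathcal R\qquad\text{in }L^2 .
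$$

Define

$$
\mathsf E_+=\sum_I\int |h_I'|^2+h_I\cdot Lh_I+\mathsf a^{ij}\nabla_ih_I\cdot\nabla_jh_I+h_I\cdot h_I'+\tfrac12|h_I|^2 .
$$

This is equivalent to $\|h_+\|_{H^{k+1}}^2+\|h_+'\|_{H^k}^2$. Multiplying the equation by $2h_I'+h_I$ and integrating by parts gives

$$
\mathsf E_+'=-\sum_I\int\big(|h_I'|^2+h_I\cdot Lh_I\big)+O(\|X\|\|Y\|^2).
$$

*Inhomogeneous low modes.* These are controlled by the constraints. To linear order, $P=1+\frac12h_{00}$ and $K_{ij}=\frac12\partial_th_{ij}-\nabla_{(i}\beta_{j)}$, and

$$
\begin{aligned}
\mathcal G_0&=-\tfrac12\partial_t(h_{00}+{\rm tr}_\gamma h)+{\rm div}\,\beta-h_{00},\\
\mathcal G_i&=-\partial_t\beta_i-\beta_i+\nabla^jh_{ij}+\tfrac12\nabla_i(h_{00}-{\rm tr}_\gamma h)+\nabla_i\Psi .
\end{aligned}\tag{9}
$$

The linearised scalar curvature is $\nabla^i\nabla^jh_{ij}-\nabla^i\nabla_i{\rm tr}_\gamma h-\varepsilon\,{\rm tr}_\gamma h$, which has no $E_1$-component. Projecting the two constraints (4) onto $E_1$ and $dE_1$ gives

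$$
3(\Psi'+\varepsilon B)+(1-\varepsilon)A=\mathcal R,\qquad (\Psi'+\varepsilon B)+\tfrac12A=\mathcal R .
$$

Since $\varepsilon\ne-\frac12$, it follows that $A=\mathcal R$ and $\Psi'+\varepsilon B=\mathcal R$. Projecting (9) onto $E_1$, $dE_1$ and the Killing forms now gives $A'=\mathcal R$ and

$$
\Psi'=-\varepsilon B+\mathcal R,\qquad B'=-B+\tfrac12\Psi+\mathcal R,\qquad \beta_K'=-\beta_K+\mathcal R .
$$

The matrix for $(\Psi,B)$ has trace $-1$ and determinant $\varepsilon/2$, so this linear system is stable. This is the purpose of $Z$: without it the determinant would be $-\varepsilon/2$.

Add a quadratic Lyapunov function for $(\Psi,B,\beta_K)$ to $\mathsf E_+$, and call the sum $\mathsf E_g$. If $Y_g$ is the metric part of $Y$, then

$$
\|Y_g\|^2\le C\mathsf E_g+C\|X\|^2\|Y\|^2,\qquad \mathsf E_g'\le-c\,\mathsf E_g+C\|X\|\|Y\|^2 .
$$

*Fluid.* The linearisation of (2) is

$$
\hat\zeta'+{\rm div}\,v={\rm div}\,\beta-\tfrac12\partial_t{\rm tr}_\gamma h,\qquad v'+\kappa v+w\nabla\hat\zeta=\tfrac12\nabla h_{00}.
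$$

Put $(\zeta_I,v_I)=\mathcal L^I(\hat\zeta,v)$ and

$$
\mathsf E_f=\sum_{1\le|I|\le k}\int(\zeta_I,v_I)\cdot\mathsf A^0(\zeta_I,v_I)+c_1\sum_{1\le|I|\le k-1}\int v_I\cdot\nabla\zeta_I .
$$

We differentiate using the symmetric hyperbolic form of (2). Up to errors $O(\|Y_g\|\|Y\|+\|X\|\|Y\|^2)$, the result is

$$
-2\kappa\sum_{1\le|I|\le k}\int|v_I|^2+c_1\sum_{1\le|I|\le k-1}\int\Big(-w|\nabla\zeta_I|^2-\kappa\,v_I\cdot\nabla\zeta_I+|{\rm div}\,v_I|^2\Big).
$$

For small $c_1>0$, the energy $\mathsf E_f$ is equivalent to $\|(\zeta,v)\|_{H^k}^2$, and this expression is at most $-c\,\mathsf E_f$. Both $w>0$ and $\kappa>0$ are used here.

Finally, let $\mathsf E=\mathsf E_g+c_2\mathsf E_f$, with $c_2$ small enough to absorb the term $\|Y_g\|\|Y\|$. For small $r_0$, $\mathsf E$ is equivalent to $\|Y\|^2$ and $\mathsf E'\le-2\sigma\mathsf E$. ∎

**Homogeneous modes.** The averages of $\mathcal G_0=0$ and of the Hamiltonian constraint linearise to

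$$
\alpha'+3\psi'+2\alpha=0,\qquad 3\psi'-3\varepsilon\psi+(1-\varepsilon)\alpha=2m .
$$

By the implicit function theorem, the exact averaged constraints determine $\alpha'$ and $\psi'$ as smooth invariant functions of $\xi=(\alpha,\psi,m)$ and $Y$. In particular, $\|X\|\le C(|\xi|+\|Y\|)$. By symmetry,

$$
\xi'=\mathcal F(\xi)+O(\|Y\|^2),\qquad D\mathcal F(0)=\begin{pmatrix}-1-\varepsilon&-3\varepsilon&-2\\ (\varepsilon-1)/3&\varepsilon&2/3\\0&0&-(1+3w)/2\end{pmatrix}, \tag{10}
$$

where $\xi'=\mathcal F(\xi)$ is the FLRW system. The eigenvalues are $s$, $-1-s$ and $-(1+3w)/2$. They are half those of [4], because $t$ is twice the number of e-foldings along **F**. The unstable manifold lies in the invariant plane $m=0$ and consists of the two branches of Lemma 1.

Choose smooth coordinates $(q,\eta)\in\mathbb R\times\mathbb R^2$ near $\xi=0$ in which the linear part is block diagonal and the unstable manifold is $\eta=0$, with $q'=sq$ on it. The last condition can be met because a smooth one-dimensional vector field is smoothly linearisable at a simple zero.

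On $m=0$ the linearised equations give $\psi''+\psi'=2\varepsilon\psi$. We may therefore normalise $q$ so that its linear part there is

$$
\psi'+(1+s)\psi . \tag{11}
$$

Then $q>0$ on the $+$ branch. After a linear change of $\eta$, and after decreasing $\sigma$ and $r_0$,

$$
q'=sq+\mathsf R,\qquad \eta'=M(\xi)\eta+O(\|Y\|^2),\qquad \eta\cdot M\eta\le-2\sigma|\eta|^2. \tag{12}
$$

Here $\mathsf R=\eta\cdot O(|\xi|)+O(\|Y\|^2)$, and all terms are smooth functions of $(\xi,Y)$.

### 3.4 The threshold

We fix $k$ as in the Appendix, then a small $r>0$, and then $\delta\ll r$. The constants $C$ in this subsection are independent of $r$ and $\delta$.

For data in $\mathcal U$, let $T\in(0,\infty]$ be the first time at which $|q|=r$. Lemma 2, equations (12) and the continuation principle show that the solution exists up to time $T$, with $\|X\|\le Cr$ and

$$
|\eta|+\|Y\|+|\mathsf R|\le C\delta e^{-\sigma t}. \tag{13}
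$$

Choose a smooth cutoff $\chi(q)$ equal to $1$ for $|q|\le r/2$ and to $0$ for $|q|\ge3r/4$, with $|d\chi/dq|\le C/r$. Define

$$
\Delta=q(0)+\int_0^Te^{-st}\chi(q)\,\mathsf R\,dt . \tag{14}
$$

The same estimates give $|\Delta|\le Cd_k$.

**Lemma 3.** *$\Delta=0$ if and only if $T=\infty$, and in that case $\|X(t)\|\le C\delta e^{-\sigma t}$. If $T<\infty$, then*

$$
e^{sT}\Delta=q(T)+O(\delta e^{-\sigma T}),\qquad q(T)=\pm r. \tag{15}
$$

*Proof.* If $T=\infty$, then $q$ is bounded. So

$$
q(t)=-\int_t^\infty e^{s(t-t_1)}\mathsf R(t_1)\,dt_1=O(\delta e^{-\sigma t}).
$$

Hence $\chi\equiv1$, and setting $t=0$ gives $\Delta=0$.

Now let $T<\infty$. Once $|q|\ge r/2$, equations (12) and (13) give $|q|'\ge sr/4$. Thus $\chi=1$ except during $[T-2/s,T]$. Comparing (14) with $e^{-sT}q(T)=q(0)+\int_0^Te^{-st}\mathsf R\,dt$ gives (15). In particular $\Delta\ne0$, and it has the sign of $q(T)$. ∎

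**Lemma 4.** *$\Delta$ is continuous. Along a smooth family of data in $\mathcal U$ with parameter $p$, it is $C^1$ and*

$$
|\partial_p\Delta-\partial_pq(0)|\le C(r+\delta/r)\,\|\partial_pX(0)\|_{k-1}. \tag{16}
$$

*Proof.* Extend the integrand of (14) by zero for $t>T$. Because $|q|$ increases once it exceeds $r/2$, the integrand at each fixed $t$ is continuous in the data and smooth in $p$. Continuity of $\Delta$ follows from (13) and dominated convergence.

Differentiate the equations and the constraints with respect to $p$. The variation $\partial_pX$ satisfies the linear relations of Sec. 3.3, with the same principal coefficients, up to errors $O(\|X\|_k\|\partial_pX\|_{k-1})$ at order $k-1$. Lowering the order by one accommodates the terms $(\partial_p\mathsf a)\nabla^2h$ and $(\partial_p\mathsf b)\nabla h'$ and their fluid analogues.

Let $\mathsf N$ be the sum of $|\partial_pq|^2+|\partial_p\eta|^2$ and the energy $\mathsf E$ of $\partial_pY$ at order $k-1$. It is equivalent to $\|\partial_pX\|_{k-1}^2$. The computations of Lemma 2, together with (12), give $\mathsf N'\le(2s+Cr)\mathsf N$. Put $n_0=\|\partial_pX(0)\|_{k-1}$. For small $r$ we obtain

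$$
\|\partial_pX(t)\|_{k-1}\le Cn_0e^{(s+\sigma/2)t}.
$$

Next, (12) and (13) give

$$
|\partial_p\eta|'\le-\sigma|\partial_p\eta|+C\delta e^{-\sigma t}\|\partial_pX\|_{k-1},
$$

so $|\partial_p\eta|\le Cn_0e^{(s-\sigma/2)t}$. The form of $\mathsf R$ gives

$$
|\partial_p\mathsf R|\le Cr|\partial_p\eta|+C\delta e^{-\sigma t}\|\partial_pX\|_{k-1}.
$$

Combining these bounds,

$$
e^{-st}\,|\partial_p(\chi\mathsf R)|\le C(r+\delta/r)\,n_0e^{-\sigma t/2}.
$$

We may therefore differentiate (14) under the integral sign, which proves the lemma. ∎

*Proof of Theorem 1(d).* First apply (6) to the data of **F**. Then $m=0$, $b=p$, and $J=1/2$ is fixed. The constraint in (5) gives $P^2=1+3\varepsilon\lambda^2(e^{-2p}-1)$, and $\dot b=J-P/2$. At $p=0$ it follows that

$$
\partial_p\psi=2,\qquad \partial_p\psi'=3\varepsilon\lambda^2 .
$$

By (11), $\partial_pq(0)>0$.

For general data, the Hamiltonian constraint determines $P$ with a loss of two derivatives. Hence the family (6) satisfies $d_k\le C(\delta'+|p|)$ when the original data have $d_{k+2}<\delta'$. By continuity, $\partial_pq(0)\ge c_0>0$ and $\|\partial_pX(0)\|_{k-1}\le C$ for all such families, provided $\delta'$ and $p$ are small.

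By (16), $\partial_p\Delta\ge c_0/2$ once $r$ and $\delta/r$ are small. Take $p_0$ to be a small multiple of $\delta$, and then $\delta'\ll p_0$. Since $|\Delta|\le C\delta'$ at $p=0$, there is exactly one zero in $|p|\le p_0$. ∎

### 3.5 Evolution on and off the threshold

**Completeness.** Suppose a solution exists for all $t\ge0$, that $\bar K$ is eventually positive definite, that $N$ is bounded below, and that $\int^\infty\sup|DN|_G\,dt<\infty$. Then it is future causally geodesically complete.

To see this, write the tangent of an affinely parametrised causal geodesic as $e\,\bar n+\pi$, with $\pi$ tangent to the slices and $|\pi|\le e$. With respect to the affine parameter,

$$
\dot e=-\bar K(\pi,\pi)-e\,\pi(\ln N),\qquad \dot t=e/\bar N,\qquad \bar N=\ell e^{t/2}N .
$$

Hence $d\ln e/dt\le|DN|_G$ at late times. So $e$ is bounded, and the affine parameter diverges as $t\to\infty$. The region $t\ge0$ is then the whole future of the initial slice.

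*Proof of (a).* If $\Delta=0$, Lemma 3 gives exponential decay of $X$. This is convergence to **F**, and the completeness criterion applies. ∎

Now suppose $\Delta\neq0$. By (13) and (15), $X(T)$ lies within $C\delta e^{-\sigma T}$ of the homogeneous state $X_\pm$ with $q=\pm r$ and $\eta=0$, where $\pm$ is the sign of $\Delta$. By Cauchy stability, the solution follows any prescribed compact piece of the $\pm$ branch as closely as we wish, provided $\delta$ is small.

*Proof of (b).* Follow the $+$ branch up to the time $\tau_1$ given by Proposition 6 in the Appendix. That proposition and the completeness criterion give the result. ∎

For collapse we need a version of Hawking's theorem [21] that allows for the potential, which violates the strong energy condition.

**Lemma 5.** *Suppose a compact Cauchy surface has physical mean curvature $\theta\le-3\sqrt V$ and $\theta\le-\theta_0<0$ everywhere. Then no future-directed causal curve starting on it is longer than $9/(2\theta_0)$.*

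*Proof.* Otherwise there is a maximising timelike geodesic, normal to the surface, that is longer than $9/(2\theta_0)$ and has no focal point before its end. Along it, with dots denoting physical proper time, the Raychaudhuri equation gives

$$
\dot\theta\le-\tfrac13\theta^2-\dot\phi^2+V .
$$

The fluid term has been dropped because it has a favourable sign. For $\vartheta=\theta/\sqrt V$, completing the square in $\dot\phi$ gives

$$
\dot\vartheta\le\sqrt V\left[1-\left(\tfrac13-\tfrac{\lambda^2}{16}\right)\vartheta^2\right].
$$

The right side is negative for $\vartheta\le-3$, so that inequality persists. Then $V\le\theta^2/9$ and $\dot\theta\le-\frac29\theta^2$. Hence $\theta\to-\infty$ within time $9/(2\theta_0)$, which is a contradiction. ∎

*Proof of (c).* On the slices, $\theta/\sqrt V=3\lambda J$. By Lemma 1, the $-$ branch reaches a slice with $3\lambda J<-3$. For small $\delta$, every solution with $\Delta<0$ also has such a slice, and Lemma 5 applies. ∎

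*Proof of (e).* Fix the origin of time on each branch by $q=\pm e^{s\tau}$, and let $\bar g_\pm=\ell^2e^\tau g_\pm$.

If $\Delta\to0^\pm$, then (15) gives $T\to\infty$ and $e^{sT}|\Delta|\to r$. By (13), $X(T)\to X_\pm$. With $\tau=t+s^{-1}\ln|\Delta|$, the time $T$ corresponds in the limit to $e^{s\tau}=r$. Cauchy stability, in both time directions, gives $g\to g_\pm$ on compact intervals of $\tau$. Since $1/s=2/\nu$,

$$
|\Delta|^{2/\nu}\bar g=\ell^2e^\tau g\to\bar g_\pm .
$$

The metric $\bar g_-$ has finite proper duration $\mathcal T_*$. In the past this holds because its lapse is $O(e^{\tau/2})$, and in the future it follows from Lemma 5. Its mean curvature tends to $-\infty$ at the future end. Indeed, $\theta$ is eventually decreasing, and if it were bounded, the Friedmann constraint would bound $\dot\phi$ and $V$, so that the solution would continue.

Now cut a causal curve of the rescaled metric at $\tau_0$ and $\tau_1$, where $\tau_0$ is very negative and $\tau_1$ is near the end of the $-$ branch.

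- Before $\tau_0$ we have $N\le2$, so that part has length at most $4\ell e^{\tau_0/2}$.
- After $\tau_1$, Lemma 5 bounds the length by a quantity that tends to $9/(2|\theta(\tau_1)|)$ as $\Delta\to0^-$, where $\theta$ is evaluated on $\bar g_-$.
- In between, the length is at most the integral of the maximum of the rescaled lapse. The curves normal to the slices have length at least the integral of its minimum. Both integrals converge to the proper time of $\bar g_-$ between $\tau_0$ and $\tau_1$.

Letting $\Delta\to0^-$, and then sending $\tau_0$ and $\tau_1$ to the two ends of the branch, gives $|\Delta|^{1/\nu}\mathcal T\to\mathcal T_*$. ∎

## 4. Conclusions

The saddle **F** of the closed FLRW system keeps exactly one unstable direction in the full Einstein–Euler–scalar field equations. One number, $\Delta$, determines the future of every nearby universe. Inflation and recollapse each occur for an open set of data, and **F** attracts the hypersurface between them. By Cauchy stability and scaling, the same three alternatives hold for small perturbations of any FLRW solution that converges to **F**.

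The positive eigenvalue $\nu$ of the homogeneous system is thus a critical exponent of the inhomogeneous theory. Neither $\nu$ nor the limiting spacetimes depend on the fluid or on the shape of the perturbation. For example, $\lambda=1$ gives $\mathcal T\sim C(p_*-p)^{-1/(\sqrt5-1)}$.

The result is local in the space of data. In the recollapsing case we bound the lifetime, but do not describe the final singularity. The fluid-free model is included, but the endpoint fluids $w=0$ and $w=1/3$ are not. At $w=0$ the Euler system loses a derivative, and at $w=1/3$ the damping $\kappa$ vanishes.

## Appendix: Stability of the point D with a fluid

Without the fluid, the stability of **D** is due to Ringström [6]. The stabilising effect of expansion on fluids with $0<w<1/3$ is known for a positive cosmological constant [22]. We give a direct proof of the statement needed here.

**Proposition 6.** *There are $k=k(\lambda,w)\ge4$ and a time $\tau_1$ with the following property. Suppose the data on a level set of $\phi$ are sufficiently close, in the norms defining $d_k$, to those of the $+$ branch at $\tau_1$. Then the solution exists for all later $t$, converges to* **D**, *and satisfies the completeness criterion of Sec. 3.5.*

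*Proof.* Reset $t=0$ on this slice, and solve (2) and (7) with $Z=0$. Let $\mathsf e_a$ be a left-invariant $\gamma$-orthonormal frame on $S^3$, and set

$$
\varrho=e^{-b(\tau_1)-\varepsilon t},\qquad e_0=\partial_t,\qquad e_a=\varrho\,\mathsf e_a .
$$

Write

$$
\mu=\mu_1e^{-\omega t+(1+w)\tilde\zeta},\qquad \tilde\zeta=\hat\zeta+3\varepsilon t,\qquad \omega=\tfrac{1+3w}2+3\varepsilon(1+w)>\varepsilon,
$$

with $\langle\tilde\zeta\rangle=0$ initially.

The unknown is $U=(g_{AB},e_Cg_{AB},\tilde\zeta,u_a)$, with components taken in the frame $e_A$. Let $U_\infty$ be the constant state with $g_{AB}={\rm diag}(-P_\infty^{-2},1,1,1)$ and all other entries zero. In this frame the connection and curvature of $\hat g$ are polynomial in $\varrho$. The usual first-order reduction of (7), together with (2), is therefore a symmetric hyperbolic system

$$
\mathsf B^0(U)\partial_tU+\varrho\,\mathsf B^a(U)\,\mathsf e_aU=\mathsf F(U,\varrho,\mu_1e^{-\omega t}),
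$$

with smooth coefficients that do not depend on $\tau_1$.

By Lemma 1, the quantity

$$
\iota=\|U(0)-U_\infty\|_{H^k}+\varrho(0)+\mu_1
$$

can be made arbitrarily small, by taking first $\tau_1$ late and then the perturbation small. We make the bootstrap assumption $\|U-U_\infty\|_{H^3}\le\delta_k$, where $\delta_k$ is small and $\iota\ll\delta_k$.

*High derivatives.* Solve the system for $\partial_tU$, commute with up to $k$ of the fields $\mathsf e_a$, and form the $\mathsf B^0$-weighted energy. By the Moser estimates, the commutators with the principal part contribute at most $C_k\varrho\|U-U_\infty\|_{H^k}$. The terms in which the derivatives fall on two or more factors of $U$ contribute at most $C_k\delta_k\|U-U_\infty\|_{H^k}$. The undifferentiated source is bounded. The remaining terms involve only $\partial_t\mathsf B^0$, $\varrho\,\mathsf e_a\mathsf B^a$ and the first $U$-derivative of the source, whose sizes do not depend on $k$.

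For small $\delta_k$ it follows that

$$
\|U-U_\infty\|_{H^k}\le C_ke^{\Lambda t},
$$

with $\Lambda$ depending only on $\lambda$ and $w$. Choose $k\ge4$ with $\Lambda/(k-3)\le\varepsilon/2$. Interpolation between $H^3$ and $H^k$ then gives

$$
\|U-U_\infty\|_{H^4}\le C_ke^{\varepsilon t/2}.
$$

*Low derivatives.* Let $\mathcal E$ denote a term bounded in $H^3$ by $C_k\iota e^{-\varepsilon t/2}$. Every spatial frame derivative, and every connection coefficient of $\gamma$, carries a factor $\varrho$. By the $H^4$ bound, all terms containing one of these are of type $\mathcal E$. So are all terms containing $\mu$.

Let $\beta^a$ now denote the frame components of the shift vector. Equations (3), the gauge condition $\mathcal G^a=0$, the definition of $K$, and (2) become

$$
\begin{gathered}
P\partial_tK^a{}_b=\varepsilon\delta^a_b-\Theta K^a{}_b+\mathcal E,\qquad P\partial_tP=1-\Theta P+\mathcal E,\\
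\partial_t(P\beta^a)=-(\Theta/P-\varepsilon)P\beta^a+\mathcal E,\qquad \partial_tG_{ab}=2G_{ac}(K^c{}_b/P-\varepsilon\delta^c_b)+\mathcal E,\\
\partial_t\tilde\zeta=3\varepsilon-{\rm tr}K/P-\partial_t\ln\Gamma+\mathcal E,\qquad \partial_tu_a=-\big((1-3w)\varepsilon+\kappa+w\,\partial_t\tilde\zeta\big)u_a+\mathcal E,
\end{gathered}
$$

where $\Gamma^2=1+G^{ab}u_au_b$. The shift equation arises because, in local coordinates $x^i$, the gauge condition reads ${\rm div}(e^t\nabla x^i)=0$ up to connection terms of $\gamma$, and $n(x^i)$ is $-P$ times the coordinate shift.

Put

$$
\mathcal V=(K^a{}_b-\varepsilon P_\infty\delta^a_b,\;P-P_\infty,\;P\beta^a,\;u_a).
$$

The equations take the form

$$
\partial_t\mathcal V=\mathsf M\mathcal V+O(|\mathcal V|^2)+\mathcal E,\qquad \partial_t(G_{ab},\tilde\zeta)=O(|\mathcal V|)+\mathcal E .
$$

The constant matrix $\mathsf M$ has the following eigenvalues, all of which are negative.

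| Component | Eigenvalue |
|---|---|
| $P$ and the trace-free part of $K$ | $-(1+3\varepsilon)$ |
| $\Theta$ | $-2(1+3\varepsilon)$ |
| shift | $-(1+2\varepsilon)$ |
| fluid velocity | $-(1-3w)(\varepsilon+\tfrac12)$ |

Since $H^3$ is an algebra, Grönwall's inequality gives $\|\mathcal V\|_{H^3}\le C_k\iota e^{-ct}$ for some $c>0$. By integration, $G_{ab}$ and $\tilde\zeta$ change by at most $C_k\iota$ in $H^3$. The derivatives $e_0g_{AB}$ are $O(|\mathcal V|)+\mathcal E$ by the same equations, and the derivatives $e_ag_{AB}$ are of type $\mathcal E$. Thus

$$
\|U-U_\infty\|_{H^3}\le C_k\iota<\delta_k/2 .
$$

This closes the bootstrap, so the solution is global.

Finally, $\mathcal V$, $R$ and $\mu$ tend to zero uniformly, which is convergence to **D**. The form $K+\frac P2G$ is positive definite, $N$ is bounded below, and $|DN|_G\le C\varrho$ is integrable in $t$. ∎

## References

1. J. J. Halliwell, Phys. Lett. B **185** (1987) 341.
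2. A. B. Burd and J. D. Barrow, Nucl. Phys. B **308** (1988) 929.
3. R. J. van den Hoogen, A. A. Coley and D. Wands, *Scaling solutions in Robertson–Walker spacetimes*, arXiv:gr-qc/9901014.
4. M. Gosenca and P. Coles, *Dynamical analysis of scalar field cosmologies with spatial curvature*, arXiv:1502.04020.
5. A. Coley and M. Goliath, *Closed cosmologies with a perfect fluid and a scalar field*, arXiv:gr-qc/0004060.
6. H. Ringström, *Power law inflation*, Commun. Math. Phys. **290** (2009) 155.
7. X. Luo and J. Isenberg, *Power law inflation with electromagnetism*, arXiv:1210.7566.
8. L. Bernhardt, *Future stability of solutions of the Einstein-nonlinear scalar field system with decelerated expansion*, arXiv:2508.15303.
9. C. G. Tsagas, A. Challinor and R. Maartens, *Relativistic cosmology and large-scale structure*, arXiv:0705.4397.
10. D. Fajman and K. Kröncke, *The Einstein-Λ flow on product manifolds*, arXiv:1608.03575.
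11. F. Beyer, L. Escobar and J. Frauendiener, *Criticality of inhomogeneous Nariai-like cosmological models*, arXiv:1702.02694.
12. M. W. Choptuik, Phys. Rev. Lett. **70** (1993) 9.
13. T. Koike, T. Hara and S. Adachi, Phys. Rev. Lett. **74** (1995) 5170.
14. F. Beyer and T. A. Oliynyk, *Localized big bang stability for the Einstein-scalar field equations*, Arch. Ration. Mech. Anal. **248** (2024).
15. P. Hintz and A. Vasy, Acta Math. **220** (2018) 1.
16. L. Andersson and V. Moncrief, J. Differential Geom. **89** (2011) 1.
17. D. Fajman, M. Ofner, T. A. Oliynyk and Z. Wyatt, *The stability of relativistic fluids in linearly expanding cosmologies*, arXiv:2301.11191.
18. G. Fournodavlos, I. Rodnianski and J. Speck, J. Amer. Math. Soc. **36** (2023) 827.
19. T. Kato, Arch. Ration. Mech. Anal. **58** (1975) 181.
20. H. Ringström, *The Cauchy Problem in General Relativity*, EMS (2009).
21. S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time*, Cambridge University Press (1973).
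22. J. Speck, *The nonlinear future-stability of the FLRW family of solutions to the Euler–Einstein system with a positive cosmological constant*, arXiv:1102.1501.
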